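# A direct proof of the Cooper–Porti theorem on non-compact Euclidean cone 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper and Porti described, outside a compact set, the Euclidean cone 3-manifolds whose soul is a point and which contain a closed singular geodesic. Their proof rests on a multi-scale analysis of Gromov–Hausdorff limits at infinity. We give a proof without limit spaces. The key point is that a closed geodesic bounding a suitable disc has spin holonomy $-1$ for a topological reason.

## 1. Introduction

A *Euclidean cone 3-manifold* is a connected complete length space locally modelled on $\mathbb R^3$ or on
$$d\rho^2+(\alpha\rho/2\pi)^2d\varphi^2+dh^2,\qquad \varphi\in\mathbb R/2\pi\mathbb Z .$$
The axes $\rho=0$ form the *singular locus* $\Sigma$, a 1-dimensional submanifold. The number $\alpha$ is the *cone angle*, and $\delta=2\pi-\alpha$ is the *defect*. Throughout, all cone angles are at most a constant $c<2\pi$.

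**Theorem.** *Let $E$ be a non-compact Euclidean cone 3-manifold with cone angles $\le c<2\pi$. Suppose that its soul is a point and that $\Sigma$ has a compact component. Then there is a compact set $K\subset E$ with the following properties.*

1. *Either $K=D_1=D_2$, or $\partial K=D_1\cup D_2$ with $D_1\cap D_2=\partial D_1=\partial D_2$. Here $D_1,D_2$ are totally geodesic discs with cone points and geodesic boundary.*
2. *$E-\operatorname{int}K$ decomposes isometrically into $D_1\times[0,\infty)$, $D_2\times[0,\infty)$ and $\mathcal E\times S^1$, where $\mathcal E$ is a 2-dimensional Euclidean sector with cone points, bounded by two half-lines. The piece $D_i\times[0,\infty)$ meets $K$ in $D_i\times\{0\}$, and $\partial\mathcal E\times S^1$ is the union of the two cylinders $\partial D_i\times[0,\infty)$.*
3. *The dihedral angle of $K$ between $D_1$ and $D_2$ is at most $\pi$ minus the sum of the defects in $\mathcal E$.*
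4. *Every compact component of $\Sigma$ lies in the interior of $\mathcal E\times S^1$.*

**Previous work.** Statements 1–3 are the main theorem of Cooper and Porti [CP, Theorem 1.4], and I know of no other proof. Their central step shows that the singular half-lines in each of two regions are asymptotically parallel. It uses the Tits boundary, pointed Gromov–Hausdorff limits, injectivity radius estimates, and an induction over the scales at which singular lines might merge. From this they deduce that a certain product of holonomies in $\mathrm{Spin}(3)$ equals $-1$ rather than $+1$, which forces exact parallelism.

**What is new.** Three observations replace that analysis.

* The sign $-1$ only records that the tangent to the boundary of a disc turns once (Lemma 5).
* Inserting flat wedges removes all compact singular components. Statements 3 and 4 then become facts about disjoint wedges in a planar sector (§2).
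* When $\Sigma$ has no compact component, local isometries continue automatically across convex surfaces (Lemma 6). This produces $K$.

Statement 4 is not in [CP]. I borrow three ideas from [CP]: flat half-cylinders of rays, a Gauss–Bonnet bound on the total defect, and a broken geodesic in $S^3$. All three are proved below. Lifting holonomy by means of a frame field is also done, for spherical cone surfaces, by Mondello and Panov [MP, §2.1].

**Background.** We use the following standard facts.

* By the soul theorem, $E$ deformation retracts to its soul ([CG], and [P] for Alexandrov spaces). We use the hypothesis on the soul only to know that $E$ is contractible.
* Our spaces have non-negative Alexandrov curvature. So Toponogov's theorem holds, Busemann functions are convex along geodesics, and a space with at least two ends splits off a line [BBI, Ch. 10].
* A minimizing geodesic with an interior singular point lies in $\Sigma$.
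* A local isometry defined on a complete cone manifold is a covering, away from the image of the boundary if there is one. To see this, lift the radii of small balls.

Local isometries map regular points to regular points. Convex functions are constant on closed geodesics.

## 2. Removing the compact singular components

In a non-compact cone manifold, fix a regular point $p$. Let $f$ be the supremum of the Busemann functions $x\mapsto\lim_{t\to\infty}\big(t-d(x,\sigma(t))\big)$ over all rays $\sigma$ from $p$. It is convex and 1-Lipschitz, and $f(p)=0$.

An *$f$-ray* is a ray along which $f$ grows at unit speed. Taking limits of asymptotic rays gives an $f$-ray from every point. Any path along which $f$ grows at unit speed is minimizing, and so extends to an $f$-ray. The next lemma is standard.

**Lemma 1.** *We have $f(x)/d(p,x)\to1$ as $x\to\infty$; in particular $f$ is proper. At singular points tending to infinity, both one-sided derivatives $\partial f/\partial h$ tend to $1$, for a suitable orientation of the axis. The set $\Sigma$ has finitely many components.*

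*Proof.* Let $d_n=d(p,x_n)\to\infty$. After passing to a subsequence, segments $[p,x_n]$ converge to a ray $\sigma$. Toponogov's theorem gives $d(x_n,\sigma(d_n))=o(d_n)$. Hence $d_n\ge f(x_n)\ge d_n-o(d_n)$.

At a distant singular point, $f$ has derivative $1$ along an $f$-ray. By convexity, it has derivative close to $-1$ along a segment to $p$. These two directions are therefore almost opposite. Their angular separation around the axis is at most $c/2<\pi$, so they are close to the two directions of the axis. This proves the second claim.

It follows that the minimum of $f$ on each component of $\Sigma$ is attained in one fixed compact set. Such a set meets only finitely many components. ∎

**Lemma 2.** *The compact components of $\Sigma$ in $E$ bound pairwise disjoint, properly embedded, flat, totally geodesic half-cylinders whose interiors miss $\Sigma$.*

*Proof.* Let $C$ be a compact component. A thin tube around $C$ is the quotient of (cone disc)$\times\mathbb R$ by a screw motion, with rotational part $\tau$. The lift of $f$ is bounded and convex on each line parallel to the axis, hence constant on it. So an $f$-ray from $C$ is perpendicular to $C$, and its parallel translates along $C$ are again $f$-rays. They never meet $\Sigma$ again, so they sweep out an immersed, flat, totally geodesic half-plane.

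Distinct $f$-rays from compact components cannot meet at a regular point. Otherwise, switching from one to the other would give a minimizing path with a corner. It therefore remains to show that $\tau$ is trivial.

If $\tau$ has infinite order, then by density every direction normal to $C$ starts an $f$-ray. The normal exponential map of $C$ is then a local isometry from a complete open solid torus to $E$, hence a covering. This is impossible because $\pi_1E=1$.

If $\tau$ has finite order $n\ge2$, the translated rays form a surface with $n$ coherently cooriented sheets along $C$. Intersection number with it is a homomorphism $\pi_1E\to\mathbb Z/n$. Run once parallel to $C$ and close up along an arc around the axis. This loop crosses $m$ sheets with $0<m<n$, again contradicting $\pi_1E=1$. ∎

Let $C_j$ be the compact components, with defects $\delta_j$. Cut $E$ along the half-cylinders. Into the $j$-th cut insert the *wedge* $W_j\times C_j$, where $W_j$ is a closed planar sector of angle $\delta_j$. The result is a cone manifold $M$, homeomorphic to $E$, in which the $C_j$ are no longer singular. In §§3–6 we prove the following.

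**Proposition 3.** *Let $M$ be a contractible cone manifold whose singular locus $\Sigma$ has no compact component. Suppose $M-\Sigma$ contains a wedge $W\times S^1$ of positive angle. Then $M$ contains an open product $Q\times S^1$, where $Q$ is an open planar sector with vertex $0$ and angle $\theta\in(0,\pi/2]\cup\{\pi\}$, such that:*

*(a) The complement of $Q\times S^1$ lies within bounded distance of $\Sigma$. The distance from $\{y\}\times S^1$ to $\Sigma$ tends to $0$ as $y$ tends to a point of $\partial Q$.*

*(b) For every $x\in Q$, the manifold $M$ has a decomposition as in statements 1 and 2, with non-singular third piece $(x+\overline Q)\times S^1$ and dihedral angle $\pi-\theta$.*

*Proof of the Theorem.* Each inserted wedge contains circles arbitrarily far from the singular locus. By (a), such circles lie in $Q\times S^1$, where every closed geodesic is a fibre. The points of $W_j$ whose circle is a fibre form an open set, which is also closed by (a). So the inserted wedges have the form $W_j\times S^1$ for disjoint closed sectors $W_j\subset Q$. In particular $\sum\delta_j\le\theta$.

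Choose $x\in Q$ so near the vertex that $x+Q$ contains the tips of the finitely many $W_j$. It then contains the $W_j$ themselves. Take the decomposition in (b), delete the wedges, and reglue. This recovers $E$ and changes only the third piece, which becomes $\mathcal E\times S^1$ for a sector $\mathcal E$ with interior cone points of defects $\delta_j$. The dihedral angle is $\pi-\theta\le\pi-\sum\delta_j$. ∎

## 3. The singular half-lines are parallel

From now on we work in $M$, with its own function $f$ and singular locus $\Sigma$. We may assume that $W$ is convex. Let $\ell$ be the length of $S^1$.

Put $X=\{f\ge t_0\}$, and let $A$ be the part of (bisector of $W$)$\times S^1$ lying in $X$. Take $t_0>\min f$ so large that:

* $A$ is a half-cylinder, $f$ has positive slope along its generators, and $d(A,\Sigma)>\ell+1$;
* $\Sigma\cap X$ consists of finitely many half-lines, along which $f$ has positive slope (Lemma 1).

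Since $f$ is convex, the condition "$f$ has negative derivative in the direction $-\xi$" is open, and convex in $\xi$. A partition of unity therefore gives a bounded smooth vector field $\xi$ near $X$ that satisfies it. We take $\xi=\partial_h$ near $\Sigma$, and near $A$ we take the parallel unit field along the generators.

The flow of $\xi$ identifies $X$ with $S\times[t_0,\infty)$, where $S=\{f=t_0\}$. Both $A$ and $\Sigma\cap X$ are unions of trajectories. The compact 3-manifold $\{f\le t_0\}$ is a deformation retract of $M$, hence contractible, so its boundary $S$ is a sphere. The closed geodesic $\gamma=\partial A$ cuts $S$ into closed discs $\Delta_1,\Delta_2$. Accordingly, $A$ cuts $X$ into two pieces $X_i\cong\Delta_i\times[t_0,\infty)$.

**Lemma 4.** *The singular half-lines in $X$ have total defect at most $4\pi$.*

*Proof.* Let $\alpha_1,\dots,\alpha_k$ be their cone angles. Fix $\varepsilon>0$ and take $t$ large. Near $\{f=t\}$, delete tubes of small radius $\rho$ around $\Sigma$, and mollify $f$ with a radial kernel of much smaller radius. The metric is flat there, so the result is smooth, convex and 1-Lipschitz. It still increases along $\xi$. Its level set at height $t$ is thus a smooth sphere with $k$ holes, of non-negative Gauss curvature.

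By Lemma 1 and convexity, $\partial f/\partial h$ is close to $1$ near the singular points of $\{f=t\}$. So near each hole our surface is the graph $h=u$ of a concave function with $|\nabla u|\le\varepsilon$.

Restrict $u$ to the circle of radius $\rho$, which has length $\alpha_j\rho$, and differentiate with respect to arclength. Concavity gives $u''\le\varepsilon/\rho$. Since $\int u''=0$, we get $\int|u''|\le2\varepsilon\alpha_j$. The total curvature of the $j$-th boundary curve, as a space curve, is therefore at most
$$\int\big(1/\rho+|u''|\big)\le(1+2\varepsilon)\alpha_j .$$
Gauss–Bonnet now gives $2\pi(2-k)\ge-(1+2\varepsilon)\sum\alpha_j$. Let $\varepsilon\to0$. ∎

**Lemma 5.** *Each $X_i$ has total defect exactly $2\pi$, and carries a parallel unit vector field $V_i$ equal to $\partial_h$ near $\Sigma$.*

*Proof.* The trajectories of $\xi$ in $X_i$ form a smooth disc. Choose a nowhere vanishing vector field on this disc. It determines an orthonormal frame $(e_1,e_2,e_3)$ on $X_i-\Sigma$, with $e_3=\xi/|\xi|$ and with $e_1$ projecting to the chosen direction.

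Read in this frame, parallel transport along a loop is a path in $SO(3)$ starting at the identity. Lift it to the unit quaternions $S^3$, starting at $1$, and take the endpoint. This defines a homomorphism
$$\operatorname{hol}\colon\pi_1(X_i-\Sigma)\to S^3$$
that lifts the linear holonomy. We compute it on two kinds of loop. Along both, $e_3$ is parallel.

* Along $\gamma$, the tangent vector is parallel. It turns once relative to $e_1$, because $\gamma$ projects to the boundary of the disc. So $\operatorname{hol}(\gamma)=-1$.
* Along a small meridian of a half-line of cone angle $\alpha$, the radial vector turns by $2\pi$ relative to $e_1$. A parallel vector turns by $-\alpha$ relative to the radial vector. The net rotation about $\partial_h$ is the defect $2\pi-\alpha$.

Write $\gamma=\mu_1\cdots\mu_m$, where the $\mu_j$ are based meridians generating $\pi_1(X_i-\Sigma)$, and let $d_j$ be the corresponding defects. Then
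$$\operatorname{hol}(\mu_j)=\cos(d_j/2)+n_j\sin(d_j/2),$$
where the unit vector $n_j$ is $\partial_h$ transported to the base point along the tail of $\mu_j$. The partial products of these quaternions are the vertices of a broken geodesic in $S^3$ from $1$ to $-1$, with sides of lengths $d_j/2<\pi$. Hence $\sum d_j\ge2\pi$.

This holds for both $X_1$ and $X_2$, so Lemma 4 forces equality for both. The broken geodesic is then a great semicircle, so all the $n_j$ are equal. Their common value is fixed by the holonomy, and parallel transport of it gives $V_i$. ∎

## 4. Continuation of local isometries

**Lemma 6.** *Let $N$ be a cone 3-manifold, not necessarily complete. Let $g$ be a convex $C^1$ function on $N$ whose gradient has length $1$ and is tangent to the singular lines. Let $\Psi\colon\{g>a\}\to M$ be a local isometry. If $\Psi$ extends as a local isometry across every point of $Z=\{g=a\}$ outside a compact set, then it extends across all of $Z$.*

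*Proof.* Since $M$ is complete, $\Psi$ extends continuously to $Z$. Let $T$ be the set of regular points of $Z$ whose image is singular.

For $y\in Z-T$, the local models at $y$ and $\Psi(y)$ agree. For singular $y$ this is because the singular line through $y$ enters $\{g>a\}$. A local isometry on a connected set is determined by its derivative at one regular point. So near $y$ the map $\Psi$ is the restriction of an isometry of the models, and it extends across $y$. These local extensions are unique, so they fit together. It also follows that $T$ is closed, hence compact. We show that it is empty.

Let $y\in T$. By convexity, $\{g>a\}$ contains an open Euclidean half-ball centred at $y$. The point at small height $s$ on its axis of symmetry is the centre of a ball of radius $s$ inside the half-ball. The image of this point therefore has distance at least $s$ from $\Sigma$. So the axis of symmetry maps to a segment perpendicular to $\Sigma$ at $\Psi(y)$.

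By uniqueness again, $\Psi$ wraps the half-ball around the singular line, and maps a diameter of its flat face onto a segment of $\Sigma$ centred at $\Psi(y)$. This diameter lies in $\{g\ge a\}$. It misses $\{g>a\}$, where regular points have regular images. So it lies in $T$.

Thus $\Psi(T)$ is compact and open in $\Sigma$. Since $\Sigma$ has no compact component, $T=\emptyset$. ∎

As a first application, we move the circles of the wedge as far as they will go. Fix $o\in\operatorname{int}W$. Let $B$ be the set of $y\in\mathbb R^2$ such that, for every $s\in S^1$, the geodesic from $(o,s)\in W\times S^1$ with initial velocity $(y-o,0)$ avoids $\Sigma$ during the time interval $[0,1]$. Let $\Phi(y,s)$ be its endpoint. Then $B$ is open, is star-shaped about $o$, and contains $W$. By flatness, $\Phi\colon B\times S^1\to M-\Sigma$ is a local isometry.

*The set $B$ is convex.* Take $y_0,y_1\in B$ not collinear with $o$, and sweep the triangle $oy_0y_1$ from $o$ by segments parallel to $[y_0,y_1]$. The endpoints of these segments lie in $B$. If there were a first segment not contained in $B$, Lemma 6 with $g$ affine would extend $\Phi$ across it. Its circles would then miss $\Sigma$, so it would lie in $B$ after all.

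Extend $\Phi$ continuously to $\overline B\times S^1$, and put $\gamma_y=\Phi(\{y\}\times S^1)$. By convexity and the definition of $B$,
$$\text{for }y\in\overline B,\qquad \gamma_y\text{ meets }\Sigma\iff y\in\partial B. \tag{$*$}$$

## 5. The two discs

**Lemma 7.** *Each $X_i-A$ contains a metric product $D\times[0,\infty)$, where $D$ is a totally geodesic disc with cone points, bounded by a circle $\gamma_y$ with $y\in B$.*

*Proof.* Since $X_i$ is simply connected, $V_i$ is the gradient of a function $z$. Normalize it so that $z<0$ on $\Delta_i$. The function $z$ is affine along geodesics and tends to $+\infty$ along the singular half-lines. On $A$ it is constant on circles and affine along generators. So each positive level set of $z$ is a complete, totally geodesic cone surface, whose boundary is empty or a circle of $A$.

*Step 1: a circle near $\Sigma$.* Take $t>t_0$ so large that $z>1$ at the singular points of the disc $\Delta=X_i\cap\{f=t\}$. Such points exist by Lemma 5. The function $y\mapsto f(\gamma_y)$ is convex on $B$. Following its level curve at height $t$ pushes $\partial\Delta$ into $\Delta$ through circles $\gamma_y$.

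The annulus swept out stays embedded in $\Delta$. At a first failure, the last circle would touch itself tangentially. Being a geodesic, it would be doubly covered, with the annulus on both sides. The image of the annulus would then be open and closed in $\Delta$, although it misses $\Sigma$.

Since $\Delta$ has finite area, the level curve reaches $\partial B$ after finite length. By $(*)$, some simple circle $\gamma_y\subset\Delta$ passes as close as we like to a singular point of $\Delta$. Now $z$ is constant on $\gamma_y$, and $z=h+\text{const}$ near $\Sigma$. So $\gamma_y$ lies in a positive level surface of $z$, and within that surface it passes at distance less than $1$ from a cone point.

*Step 2: the disc.* Cut this surface along $\gamma_y$, and let $D$ be the connected piece containing that cone point. If $D$ were non-compact, its double would have at least two ends. It would then split off a line and have no cone points. So $D$ is compact. It has non-empty geodesic boundary and positive total defect, so it is a disc by Gauss–Bonnet.

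*Step 3: the product.* Move $D$ by the flow of $V_i$, which consists of isometries. The moving disc never reaches $\Delta_i$, because $z$ increases. A level surface meets $A$ only in its own boundary, so a first contact with $A$ would occur on the moving circle $\partial D$. But this circle stays within distance $\ell+1$ of $\Sigma$, so it misses $A$. The flow is therefore defined for all positive time, and it embeds $D\times[0,\infty)$. ∎

Attach a half-cylinder to $\partial D$ to obtain a complete cone plane $F_i$. Push $\partial D$ inward through parallel circles until it first meets a cone point. This writes
$$F_i=H_i\sqcup\big((0,\infty)\times S^1\big),$$
where $H_i$ is compact and contains all the cone points. Let $w$ be the distance to $H_i$. It is convex, being non-negative, and affine wherever it is positive.

The circles of $(D-H_i)\times[0,\infty)$ are parallel to $\gamma_y$ and miss $\Sigma$. By $(*)$, they correspond to a half-strip in $B$ whose edge $w=0$ is a half-line $\lambda_i\subset\partial B$. The half-lines $\lambda_1,\lambda_2$ are disjoint, because their circles lie in $X_1-A$ and $X_2-A$ respectively.

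So the convex set $B$ contains a sector and has two disjoint half-lines in its boundary. Their supporting lines therefore bound an open sector $Q\supset B$, of some angle $\theta\in(0,\pi]$, and $Q-B$ is bounded. Put the origin at the vertex of $Q$, or anywhere on $\partial Q$ if $\theta=\pi$.

## 6. Proof of Proposition 3

Use Cartesian coordinates $(w,z)$ in which the $i$-th side of $Q$ is the positive $z$-axis and $Q\subset\{w>0\}$. They identify $Q\times S^1$ with a subset of $F_i\times\mathbb R$. Consider the open sets
$$N_i=(Q\times S^1)\cup\big(H_i\times(0,\infty)\big)\subset F_i\times\mathbb R ,$$
and glue $N_1$ to $N_2$ along $Q\times S^1$. The result is an incomplete cone manifold $N$.

Put $g=\sqrt{w^2+z^2}$ on each $N_i$. The two definitions agree on $Q\times S^1$, where both give the distance to the vertex of $Q$. The function $g$ satisfies the hypotheses of Lemma 6, and its level sets are compact and connected.

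For large $a$, the map $\Phi$ and the two products of Lemma 7 together define a local isometry $\Psi\colon\{g>a\}\to M$. By Lemma 6, it continues across every level $a>0$. We obtain a local isometry
$$\Psi\colon N\to M .$$
In particular, all circles over $Q$ miss $\Sigma$, so $B=Q$.

**Case $\theta>\pi/2$.** Here $N_1$ contains $F_1\times(0,\infty)$. Moreover, every slab $F_1\times[-a,a]$ lies in $Q\times S^1$ outside a compact set. So Lemma 6, applied to the function $z$, continues $\Psi|_{N_1}$ to all of $F_1\times\mathbb R$. The result is a covering, hence an isometry, and $M=F_1\times\mathbb R$. Thus $B$ is the half-plane $\{w>0\}$, and $\theta=\pi$.

For $x\in Q$, put $D=\{w\le w(x)\}\subset F_1$ and $K=D\times\{z(x)\}$. The three pieces are the two halves of $D\times\mathbb R$ and $(x+\overline Q)\times S^1$. The dihedral angle is $0$. This proves (b) in this case.

**Case $\theta\le\pi/2$.** We first show that $\Psi$ is injective. Fix $b>0$ and restrict $\Psi$ to $N_b=\{g\ge b\}$, which is complete, has compact boundary, and has one end.

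For large $t$, this restriction is a covering over $\{f\ge t\}\cong S^2\times[t,\infty)$. That set is simply connected, so its preimage is a non-empty disjoint union of copies of it. Each copy is non-compact with compact frontier. Since $N_b$ has one end, there is exactly one copy, and its complement is bounded. Hence $\Psi|_{N_b}$ is proper, its image has bounded complement, and its double points lie in a compact set.

Suppose there are double points. By compactness and local injectivity, we can choose $y\ne y'$ in $N_b$ with $\Psi(y)=\Psi(y')$ so that $a=\min(g(y),g(y'))$ is maximal. Then $\Psi$ is injective on $\{g>a\}$. Since $\Psi$ is open, this forces $g(y)=g(y')=a$.

Near each of $y$ and $y'$, the set $\{g>a\}$ contains an open half-ball; at a singular point this means $\{h>0\}$. The two parts of $\{g>a\}$ have disjoint images. So these images are exactly two complementary half-balls. Thus $\{g=a\}$ is totally geodesic near $y$, and its points near $y$ are also double points.

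The double points therefore form an open and closed subset of the connected surface $\{g=a\}$, and the whole surface is totally geodesic. This is false over the circular arc of radius $a$ in $Q$. Since $b$ was arbitrary, $\Psi$ is injective, and we regard $N$ as an open subset of $M$.

Now let $x\in Q$. Since $\theta\le\pi/2$, the perpendiculars from $x$ to the two sides of $Q$ cut off a quadrilateral at the vertex. The rest of $Q$ consists of $x+\overline Q$ and two half-strips. In the coordinates of $N_i$, put
$$D_i=\{w\le w(x)\}\times\{z(x)\},\qquad P_i=\{w\le w(x)\}\times[z(x),\infty).$$
The union of $P_1$, $P_2$ and $(x+\overline Q)\times S^1$ is closed in $M$, has bounded complement, and has boundary $D_1\cup D_2$. Let $K$ be the closure of its complement. The discs meet exactly in $\{x\}\times S^1$, and the dihedral angle of $K$ there is
$$2\pi-\tfrac\pi2-\tfrac\pi2-\theta=\pi-\theta .$$
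This proves (b).

In both cases, the complement of $Q\times S^1$ lies in the union of a compact set and products of the $H_i$ with half-lines. It is therefore within bounded distance of $\Sigma$. The rest of (a) follows from $(*)$ and $B=Q$. This proves Proposition 3, and with it the Theorem. ∎

**Remark.** Our circle $\partial D_1=\partial D_2$ is non-singular. The statement in [CP] allows this, although the proof there starts from a singular circle. The forms of the theorem needed for the two applications in [CP] also follow.

* If some $C_j$ has cone angle less than $3\pi/2$, then $\theta\ge\delta_j>\pi/2$, so $\theta=\pi$. Thus $E$ is obtained from $F_1\times\mathbb R$ by deleting wedges, which gives [CP, Corollary 1.5].
* If all cone angles equal $3\pi/2$ and $\theta\ne\pi$, then $\theta=\pi/2$ and there is only one compact component $C_1$. Taking $x$ to be the tip of $W_1$ gives $\partial D_i=C_1$ and dihedral angle $\pi/2$, with the sector collapsed to a half-line. This is the form used in [CP, §6].
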